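# A short proof of the growth theorems for branching with selection and mutation of Gumbel type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park, Krug and Mörters determined the almost sure growth of the population size and of the largest mutant fitness in two branching models with selection and mutation, for two classes of light-tailed fitness distributions. We give a short, self-contained proof of both of their growth theorems, under weaker assumptions. All the probability is contained in one proposition, valid for every unbounded fitness distribution. The main idea is to follow the first mutant to reach each fitness level $e^j$. The same argument gives a growth law for every unbounded distribution whose tail decays faster than all powers, with no regularity assumption.

## 1. Introduction

### 1.1 The models

Fix $\beta\in(0,1)$ and a probability measure $\mu$ on $(0,\infty)$ with tail $G(x)=\mu((x,\infty))$. We assume throughout that $G(x)>0$ for all $x$.

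Generation $0$ is an arbitrary finite, nonempty set of individuals, each with a positive fitness. Given the past, generation $t-1$ produces a Poisson number $\Xi(t)$ of offspring, whose mean is the sum of the fitnesses in that generation. Independently, each offspring

- with probability $1-\beta$ chooses a parent with probability proportional to fitness, and inherits the parent's fitness;
- with probability $\beta$ is a *mutant*, and receives a fitness sampled from $\mu$.

In the *multiple mutant model* all offspring join generation $t$. In the *fittest mutant model* all non-mutants join it, together with one mutant of largest fitness if there is any mutant. The models were introduced in [1]. Every statement and proof below applies to both.

Let $X(t)$ be the size of generation $t$, so that $X(t)\le \Xi(t)$. Let $W_t$ be the largest fitness of a mutant born in generation $t$, with $W_t=0$ if there is none. Put $\Xi(0)=X(0)$ and let $W_0$ be the largest initial fitness. *Survival* is the event that $X(t)>0$ for all $t$.

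### 1.2 The known results

Write $\log^{(n)}$ for the $n$-fold iterated logarithm, with $\log^{(0)}x=x$. Let $n\ge1$ be an integer, let $\alpha>0$, and let $L$ be a positive function satisfying

**(A1)** $L(x)=x^{o(1)}$ as $x\to\infty$.

Following [2], the tail $G$ is of *type I* if
$$\log^{(n)}(1/G(x))\sim x^\alpha L(x),$$
and of *type II* if
$$\log(1/G(x))\sim (\log x)\,(\log^{(n)}x)^\alpha L(\log^{(n)}x).$$
One conclusion will also need the following assumption from [2].

**(A2)** $L(x\ell(x))\sim L(x)$ for every positive function $\ell$ with $\ell(x)=x^{o(1)}$.

The next two results are Theorems 1 and 2 of Park, Krug and Mörters [2]. They are stated there under (A1), (A2) and two further assumptions, (A3) and (A4), on the derivatives of $L$.

**Theorem 1.** *If $G$ is of type I, then almost surely on survival*
$$\lim_{t\to\infty}\frac{\log X(t)}{t\log^{(n)}t}=\frac1\alpha .$$
*If (A2) also holds, then $W_t/u_n(t)\to1$ almost surely on survival, where*
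$$u_1(t)=\left(\frac{t\log t}{\alpha L(t^{1/\alpha})}\right)^{1/\alpha},\qquad 
u_n(t)=\left(\frac{\log^{(n-1)}t}{L\big((\log^{(n-1)}t)^{1/\alpha}\big)}\right)^{1/\alpha}\quad(n\ge2).$$

**Theorem 2.** *If $G$ is of type II, then almost surely on survival, as $t\to\infty$,*
$$\frac{\log^{(2)}X(t)}{\log t}\to1+\frac1\alpha,\qquad \frac{\log^{(2)}W_t}{\log t}\to\frac1\alpha\qquad(n=1),$$
$$\frac{\log^{(3)}X(t)}{\log t}\to\frac1{1+\alpha},\qquad \frac{\log^{(3)}W_t}{\log t}\to\frac1{1+\alpha}\qquad(n=2),$$
$$\frac{\log\big(t^{-1}\log^{(2)}X(t)\big)}{\log^{(n-1)}t}\to-\alpha,\qquad \frac{\log\big(t^{-1}\log^{(2)}W_t\big)}{\log^{(n-1)}t}\to-\alpha\qquad(n\ge3).$$

The only earlier proof we know of is in Sections 4–6 of [2] and uses eighteen lemmas. Its main difficulty is a circularity. A large population is needed to produce fit mutants, and fit mutants are needed to produce a large population. In [2] this is handled by a simultaneous induction, started from a specially prepared population and then transferred to the original process by coupling. The induction is carried out separately for the two types of tail.

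### 1.3 What is new

**A simpler proof.** We follow the family of the first mutant to reach fitness $e^j$, whenever it is born. By Chebyshev's inequality, this family grows too slowly with probability $O(e^{-j})$. These probabilities are summable whatever $\mu$ is, and nothing needs to be known beforehand about the population size. This removes the simultaneous induction, the prepared initial populations, the coupling and the Poisson large deviation estimates. The form of the tail enters only afterwards, in deterministic calculations.

**Weaker assumptions.** We do not use (A3) or (A4), and we use (A2) only for $W_t\sim u_n(t)$.

**A general growth law.** For $y>0$ define
$$q(y)=\min\{x\ge0: G(x)\le e^{-y}\},\qquad \phi(y)=\max\{1,\log q(y)\},\qquad I(y)=\int_0^y\frac{du}{\phi(u)}.$$
Thus $q(y)$ is roughly the largest fitness among $e^y$ mutants. On the way to Theorem 2 we prove the following.

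**Theorem A.** *Suppose that $x^pG(x)\to0$ as $x\to\infty$ for every $p>0$. Then almost surely on survival*
$$\frac1e\le\liminf_{t\to\infty}\frac{I(\log X(t))}{t}\le\limsup_{t\to\infty}\frac{I(\log X(t))}{t}\le1 .$$

In other words, $\log X(t)$ follows the equation $y'=\phi(y)$ up to a bounded factor in time. This equation appears as a heuristic in [2, Section 3].

Three ingredients are adapted from [1]: the argument that the mutant fitnesses are unbounded, the use of Chebyshev's inequality for a single family, and the lower bound of the population by a single family. We prove everything we need, apart from textbook facts. These are Poisson thinning, the strong Markov property, Chebyshev's inequality, the first Borel–Cantelli lemma, and the almost sure boundedness of nonnegative supermartingales. The travelling wave conjecture of [2] and its version for a semi-deterministic model are separate questions, which we do not treat.

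## 2. The probabilistic estimate

The functions $q$ and $\phi$ are nondecreasing and tend to infinity, and $\phi(y)=\log q(y)$ for large $y$. The definition of $q$ gives
$$\mu\big((q(y),\infty)\big)\le e^{-y}\le\mu\big([q(y),\infty)\big).\tag{1}$$

**Proposition.** *Almost surely on survival, there are sequences $(a_t)$ and $(b_t)$ with the following properties.*

**(i)** *We have $a_t/t\to\infty$, and for all large $t$*
$$a_t\le\log X(t)\le b_t,\qquad q(a_t)\le W_t\le q(b_t).$$

**(ii)** *For every $\delta\in(0,1)$ there is a finite $K$ such that*
$$a_t\ge(1-\delta)(t-k)\,\phi(a_k)\qquad\text{for all }t\ge k\ge K.$$

**(iii)** $I(b_t)\le(1+o(1))\,t$.

*Proof.* Let $R_t=\max\{W_0,\dots,W_t\}$. Every fitness in generation $t$ is at most $R_t$. No probability below is conditioned on survival, and the meaning of "large" may depend on the outcome.

**Step 1: on survival, $R_t\to\infty$.** List all offspring generation by generation, including any that are discarded. We may construct the process using an i.i.d. sequence $(\xi_i)$ with law $(1-\beta)\delta_0+\beta\mu$: the $i$th offspring is a mutant of fitness $\xi_i$ if $\xi_i>0$, and a non-mutant otherwise. On survival every $\xi_i$ is used, and $\sup_i\xi_i=\infty$ almost surely.

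**Step 2: a lower bound for the population.** By Poisson thinning, the individuals of a generation have independent Poisson numbers of non-mutant children, with mean $(1-\beta)f$ for an individual of fitness $f$. These children are never discarded. So the descendants of an individual along mutation-free lines, its *family*, form a Galton–Watson process contained in the population.

For integers $j$ large enough that $m_j:=(1-\beta)e^j/2\ge2$, consider the stopping time
$$\tau_j=\inf\{t\ge0:W_t\ge e^j\}.$$
If $\tau_j<\infty$, then in both models generation $\tau_j$ contains an individual of fitness at least $e^j$. Choose one, and let $N_s$ be the size of its family $s$ generations later, so that $N_0=1$.

Given the history up to time $\tau_j+s-1$, and on the event $N_{s-1}\ge m_j^{s-1}$, the variable $N_s$ is Poisson with some mean $\lambda\ge2m_j^s$. By Chebyshev's inequality, the conditional probability that $N_s<m_j^s$ is then at most $4/\lambda\le2m_j^{-s}$. Summing over the first $s$ at which this happens gives
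$$\mathbb P\big(\tau_j<\infty\text{ and }N_s<m_j^s\text{ for some }s\big)\le\sum_{s\ge1}2m_j^{-s}=\frac{2}{m_j-1}.$$
This is summable in $j$. By Borel–Cantelli and Step 1, almost surely on survival we have, for all large $j$,
$$X(t)\ge m_j^{\,t-\tau_j}\qquad\text{for all }t\ge\tau_j.$$

Now take $k$ large and $j=\lfloor\log R_k\rfloor$. Then $\tau_j\le k$ and $m_j\ge cR_k\ge 1$, where $c=(1-\beta)/(2e)$. Hence
$$X(t)\ge(cR_k)^{t-k}\qquad\text{for all large $k$ and all }t\ge k.\tag{2}$$
Letting first $t\to\infty$ and then $k\to\infty$ shows that
$$t^{-1}\log X(t)\to\infty.\tag{3}$$

**Step 3: an upper bound for the population.** Given the history up to time $t$, the mean of $\Xi(t+1)$ is at most $R_tX(t)\le R_t\,\Xi(t)$. So $\Xi(t)/(R_0\cdots R_{t-1})$ is a nonnegative supermartingale, and is almost surely bounded. Thus there is a finite random $C$ with
$$\log\Xi(t)\le C+\sum_{s<t}\log R_s\qquad\text{for all }t.\tag{4}$$

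**Step 4: the fittest mutant.** For $t\ge1$ and $N>t^2$, inequality (1) gives
$$\mathbb P\big(W_t>q(\log(Nt^2))\,\big|\,\Xi(t)=N\big)\le N\cdot\frac{1}{Nt^2}=t^{-2},$$
$$\mathbb P\big(W_t<q(\log(N/t^2))\,\big|\,\Xi(t)=N\big)\le\Big(1-\frac{\beta t^2}{N}\Big)^N\le e^{-\beta t^2}.$$
Both bounds are independent of $N$ and summable in $t$. By (3), on survival $\Xi(t)>t^2$ for large $t$. So by Borel–Cantelli, almost surely on survival,
$$q\big(\log\Xi(t)-2\log t\big)\le W_t\le q\big(\log\Xi(t)+2\log t\big)\qquad\text{for all large }t.\tag{5}$$

**Step 5: conclusion.** Put
$$a_t=\log X(t)-2\log t,\qquad b_t=C+2\log t+\sum_{s<t}\log R_s .$$
Property (i) follows from (3), (4), (5) and $X(t)\le\Xi(t)$.

By (3), $a_t\sim\log X(t)$. By (i), for large $k$,
$$\log(cR_k)\ge\phi(a_k)+\log c=(1-o(1))\,\phi(a_k).$$
Taking logarithms in (2) now gives (ii).

Finally, $b_t$ is eventually increasing and $q(b_t)\to\infty$. So the bound $W_t\le q(b_t)$ for large $t$ implies $R_t\le q(b_t)$ for large $t$. Therefore, eventually,
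$$0\le b_{t+1}-b_t\le\phi(b_t)+2/t.$$
As $\phi$ is nondecreasing and at least $1$, this gives $I(b_{t+1})-I(b_t)\le1+2/t$. Summing over $t$ proves (iii). ∎

The rest of the paper is deterministic. We fix an outcome for which (i)–(iii) hold.

To read off $q$ from the tail, write $\Lambda=\log(1/G)$ and note that (1) gives, for large $y$,
$$\Lambda(q(y)-1)\le y\le\Lambda(q(y)).\tag{6}$$
We also use repeatedly that $f\sim g\to\infty$ implies $\log f\sim\log g$.

## 3. Proof of Theorem 1

Apply $\log^{(n-1)}$ to (6). For a type I tail, with $q=q(y)$, this gives
$$(1-o(1))\,q^\alpha L(q-1)\le\log^{(n-1)}y\le(1+o(1))\,q^\alpha L(q).\tag{7}$$
Taking one more logarithm and using (A1), we get
$$\phi(y)\sim\alpha^{-1}\log^{(n)}y.\tag{8}$$

**The population size.** Fix $\delta\in(0,1)$ and apply (ii) with $k=\lfloor\delta t\rfloor$. For large $t$ we have $a_k\ge k$, so
$$a_t\ge(1-\delta)^2\,t\,\phi(\lfloor\delta t\rfloor)\sim(1-\delta)^2\alpha^{-1}t\log^{(n)}t .$$

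In the other direction, monotonicity of $\phi$ and (iii) give
$$b_t/\phi(b_t)\le I(b_t)\le(1+o(1))\,t.$$
Since $\phi(y)=y^{o(1)}$ and $b_t\ge t$ for large $t$, it follows that $\log b_t\sim\log t$. By (8),
$$b_t\le(1+o(1))\,t\,\phi(b_t)\sim\alpha^{-1}t\log^{(n)}t .$$
As $\delta$ was arbitrary and $a_t\le b_t$,
$$a_t\sim b_t\sim\alpha^{-1}t\log^{(n)}t.\tag{9}$$
By (i), this proves the first assertion.

**The fittest mutant.** Assume (A2). Let $(y_t)$ be either $(a_t)$ or $(b_t)$. By (i), it suffices to show that $q(y_t)\sim u_n(t)$.

For large $t$ put $x_t=(\log^{(n-1)}t)^{1/\alpha}$. This sequence increases strictly to infinity, and $\log q(y_t)\sim\log x_t$ by (8) and (9). Define $\ell(x_t)=q(y_t)/x_t$, and $\ell=1$ elsewhere. Then $\ell(x)=x^{o(1)}$, so (A2) gives $L(q(y_t))\sim L(x_t)$. In the same way, $L(q(y_t)-1)\sim L(x_t)$. Now (7) and (9) give
$$q(y_t)^\alpha L(x_t)\sim\log^{(n-1)}y_t\sim
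\begin{cases}\alpha^{-1}t\log t,&n=1,\\ \log^{(n-1)}t,&n\ge2.\end{cases}$$
This is the statement $q(y_t)\sim u_n(t)$. ∎

## 4. Proofs of Theorems A and 2

### Proof of Theorem A

We show that
$$(e^{-1}-o(1))\,t\le I(a_t)\le I(b_t)\le(1+o(1))\,t.\tag{10}$$
By (i) this implies the theorem, and by (iii) only the first inequality needs proof.

For every $\varepsilon>0$, the hypothesis gives $G(e^{\varepsilon y})\le e^{-y}$ for large $y$. Hence $\phi(y)=o(y)$, and so $\log z=o(I(z))$ as $z\to\infty$.

Fix $\delta\in(0,1)$, take $K$ from (ii), and put $B=e/(1-\delta)$. For $y\ge1$ let
$$T(y)=\min\{k\ge K: a_t>y\text{ for all }t\ge k\}.$$
This function is finite and nondecreasing. Property (ii) with $k=T(y)$ shows that $a_t>ey$ whenever $t-T(y)>By/\phi(y)$. Therefore
$$T(ey)-T(y)\le1+\frac{By}{\phi(y)}.$$
Integrating against $dy/y$ over $[1,z]$, we obtain
$$T(z)-T(e)\le\int_z^{ez}T(y)\frac{dy}{y}-\int_1^eT(y)\frac{dy}{y}
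=\int_1^z\big(T(ey)-T(y)\big)\frac{dy}{y}\le\log z+B\,I(z).$$
Thus $T(z)\le(B+o(1))I(z)$. By the definition of $T$ we have $t<T(a_t)$, so $t\le(B+o(1))I(a_t)$. Letting $\delta\to0$ proves (10). ∎

### Proof of Theorem 2

A type II tail satisfies $\Lambda(x)/\log x\to\infty$, so (10) applies. Again let $(y_t)$ be either $(a_t)$ or $(b_t)$. Then
$$\log I(y_t)=\log t+O(1).\tag{11}$$
By (i), for large $t$,
$$\log a_t\le\log^{(2)}X(t)\le\log b_t,\qquad \log\phi(a_t)\le\log^{(2)}W_t\le\log\phi(b_t).$$
So it suffices to prove the stated limits with $\log y_t$ in place of $\log^{(2)}X(t)$, and $\log\phi(y_t)$ in place of $\log^{(2)}W_t$.

By (6), (A1) and the definition of type II,
$$y=\phi(y)\,\big(\log^{(n-1)}\phi(y)\big)^{\alpha+o(1)}.\tag{12}$$

**The case $n=1$.** Here (12) says that $\phi(y)=y^{1/(1+\alpha)+o(1)}$, so $I(y)=y^{\alpha/(1+\alpha)+o(1)}$. Then (11) gives the required relations
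$$\log y_t\sim\Big(1+\frac1\alpha\Big)\log t,\qquad \log\phi(y_t)\sim\frac1\alpha\log t.$$

**The case $n\ge2$.** Here (12) gives $\log\phi(y)\sim\log y$, and hence $y/\phi(y)=(\log^{(n-1)}y)^{\alpha+o(1)}$. Consequently
$$I(e^z)=I(1)+\int_0^z\frac{e^u}{\phi(e^u)}\,du=z\,\big(\log^{(n-2)}z\big)^{\alpha+o(1)}.$$
To see the last equality, fix $\varepsilon\in(0,\alpha)$. For large $u$ the integrand lies between the increasing functions $(\log^{(n-2)}u)^{\alpha\pm\varepsilon}$. For the upper bound, replace the larger function by its value at $z$. For the lower bound, integrate the smaller one over $[z/2,z]$.

With $z_t=\log y_t$, equation (11) becomes
$$\log t=\log z_t+(\alpha+o(1))\log^{(n-1)}z_t .$$
If $n=2$, this reads
$$\log z_t\sim\frac{\log t}{1+\alpha}.$$
If $n\ge3$, it gives first $\log z_t\sim\log t$ and then
$$\log(z_t/t)\sim-\alpha\log^{(n-1)}t .$$
Since $\log\phi(y_t)\sim z_t$, both relations remain true with $\log\phi(y_t)$ in place of $z_t$. These are the required limits. ∎

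## 5. A further consequence

Theorem A also proves a statement that is suggested, but not proved, in [2, Section 2.1].

**Corollary.** *Suppose that $\log^{(n_1)}(1/G(x))\sim(\log^{(n_2)}x)^{\alpha}L(\log^{(n_2)}x)$, where $n_1>n_2\ge0$ are integers, $\alpha>0$, and $L$ satisfies (A1). Then $\log^{(2)}X(t)\sim\log t$ almost surely on survival.*

*Proof.* Fix $p>0$. For large $x$ we have
$$\log^{(n_1)}\Lambda(x)\sim\alpha\log^{(n_2+1)}x\ge\alpha\log^{(n_1)}x,$$
whereas $\log^{(n_1)}\big((\log x)^p\big)=O(\log^{(n_1+1)}x)$. So $\Lambda(x)\ge(\log x)^p$ for large $x$, and hence $\phi(y)\le y^{1/p}$ for large $y$. As $p$ is arbitrary, Theorem A applies and $\phi(y)=y^{o(1)}$. The bounds $y/\phi(y)\le I(y)\le y$ then give $\log I(y)\sim\log y$, and the claim follows from Theorem A. ∎
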